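\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Covariance and transversality of Gaussian fields]{Short proofs of the covariance and transversality theorems for Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario and Stecconi proved that taking covariances is a closed topological embedding of the space of Gaussian measures on $\C^\infty(M,\R^k)$. We give an elementary proof. The Gram--Schmidt process writes all the fields of a sequence in terms of the same normal variables, and the limit field is obtained by taking limits of the coefficients. No tightness argument, Sobolev embedding or Skorohod representation is needed. The same proof gives their convergence criterion in finite regularity, with one derivative to spare.

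We also give a short proof of their probabilistic transversality theorem, by rotating independent copies of the field and applying Sard's theorem on a sphere.
\end{abstract}

\maketitle

\subsection*{Keywords} Gaussian measures $\cdot$ Smooth random fields $\cdot$ Convergence in law $\cdot$ Coupling $\cdot$ Transversality.

\tableofcontents

\section{Introduction}

\subsection{Overview}
To use Gaussian random fields in differential topology one needs to read convergence in law from the covariances, and to know when transversality holds almost surely. Lerario and Stecconi \cite{LS} settled both questions. Their answer to the first is Theorem \ref{thm:1} below, together with its companion in finite regularity, Theorem \ref{thm:2}. Their answer to the second consists of Theorems \ref{thm:3} and \ref{thm:4}.

This note proves the four statements in full generality, without using any result of \cite{LS}. Each half rests on one observation. First, countably many Gaussian variables are a \emph{triangular} linear image of independent standard ones, so that each variable is described by finitely many numbers. Second, independent copies of a field are dense in its support, and rotating them does not change their joint law.

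\subsection{Laws and covariances}
Let $M$ be a smooth $m$-dimensional manifold. Manifolds are Hausdorff and second countable, and may have boundary. For $r\in\N\cup\{\infty\}$ we give $E^r=\C^r(M,\R^k)$ the weak Whitney topology. A $\C^r$ \emph{Gaussian random field} (GRF) is a random element $X$ of $E^r$ whose values at any finitely many points form a centered, possibly degenerate, Gaussian vector. The laws of such fields form the space $\G(E^r)$. It carries the narrow topology, which is generated by the integrals of bounded continuous functions. If $X$ has law $\mu$, its covariance is
\[
K_X(p,q)=K_\mu(p,q)=\E\{X(p)X(q)^T\}.
\]

\begin{thm}[{Measure--Covariance, \cite[Theorem 4]{LS}}]\label{thm:1}
For every $r\in\N\cup\{\infty\}$, the map
\[
\K^r\colon\G(E^r)\to\C^r(M\times M,\R^{k\times k}),\qquad\mu\mapsto K_\mu,
\]
is a continuous injection. Moreover, $\K^\infty$ is a closed topological embedding.
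\end{thm}

Let $\C^{r,r}$ be the space of kernels on $M\times M$ with continuous derivatives up to order $r$ in each variable, with the topology of locally uniform convergence of these derivatives. We agree that $\infty+1=\infty$.

\begin{thm}[Limit probabilities]\label{thm:2}
Let $X_n$ be $\C^r$ GRFs whose covariances are bounded in $\C^{r+1,r+1}$ and converge pointwise to $K$. Then $K$ is the covariance of a $\C^r$ GRF $X$, and $X_n\to X$ in law in $E^r$. Thus, for every Borel set $B\subset E^r$,
\begin{equation}\label{eq:limit}
\PP\{X\in\operatorname{int}B\}\le\liminf_n\PP\{X_n\in B\}\le\limsup_n\PP\{X_n\in B\}\le\PP\{X\in\overline B\},
\end{equation}
and $\PP\{X_n\in B\}\to\PP\{X\in B\}$ whenever $\PP\{X\in\partial B\}=0$.
\end{thm}

This contains \cite[Theorem 5]{LS}, which assumes convergence in $\C^{r+2,r+2}$. The saving of a derivative is a by-product and is not claimed as new: compare the H\"older versions in \cite[Section A.9]{NS} and \cite[Appendix A.3]{Rivera}.

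\begin{remark}
The proof in \cite{LS} goes through Dudley's entropy bound and the theorems of Arzel\`a--Ascoli, Prohorov and Skorohod. The entropy bound can be replaced by Kolmogorov's criterion or by a Sobolev embedding, but this leaves the rest of the tightness argument in place. For finite dimensional approximation in Sobolev spaces, see Bufetov \cite{Bufetov}.

The closest earlier works in spirit are those that couple two given fields with nearby covariances. Sodin \cite[Section 3.1.1]{Sodin} does this by discretization, Beliaev and Maffucci \cite{BM} through spectral measures, and Dierickx, Nourdin, Peccati and Rossi \cite[Section 2.2]{DNPR} through covariance operators on Sobolev spaces. These couplings are quantitative, but in them the existence and regularity of both fields is a separate input.

The argument below is qualitative. It obtains the existence of the limit field, its regularity and the convergence from a single dominated series, and it extracts subsequences only from bounded sequences of real numbers. Its two ingredients are classical. The triangular representation is the Gaussian case of Rosenblatt's transformation \cite{Rosenblatt}, and the dyadic sum \eqref{eq:telescope} is Kolmogorov's.
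\end{remark}

\subsection{Almost sure transversality}
The support $\spt(X)$ of a GRF is the set of those $f\in E^r$ all of whose neighborhoods have positive probability. It is a closed linear subspace (Section \ref{sec:copies}).

\begin{thm}[{\cite[Theorem 7]{LS}}]\label{thm:3}
Let $X$ be a $\C^\infty$ GRF and let $r\in\N$. If $\spt(j^r_pX)=J^r_p(M,\R^k)$ for all $p\in M$, then $\PP\{j^rX\pitchfork W\}=1$ for each submanifold $W$ of $J^r(M,\R^k)$.
\end{thm}

This is a special case of a parametric statement. Let $P,N$ be manifolds and $F=\spt(X)$. As in \cite{LS}, a map $\Phi\colon P\times F\to N$ is called \emph{smooth} if it is smooth on $P\times V$ for each finite dimensional linear subspace $V\subset F$, and the resulting differential $D\Phi\colon TP\times F\times F\to TN$ is continuous.

\begin{thm}[{Probabilistic transversality, \cite[Theorem 8]{LS}}]\label{thm:4}
Let $X$ be a $\C^r$ GRF, $r\in\N\cup\{\infty\}$, with support $F$. If $\Phi\colon P\times F\to N$ is smooth and transverse to a submanifold $W\subset N$, then $\PP\{\Phi(\cdot,X)\pitchfork W\}=1$.
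\end{thm}

\begin{remark}
The proof in \cite{LS} localizes in $P\times F$, and needs both the Cameron--Martin theorem and the density of the Cameron--Martin space in $F$. A related result in Hilbert spaces is proved in \cite[Lemma 6.1]{ASS} by freezing all but finitely many Karhunen--Lo\`eve coordinates. Our proof needs none of this structure theory. Testing genericity along finite dimensional families is an old idea (see \cite{HSY}), and the rotation of independent copies is familiar from Fernique's integrability theorem \cite{Fernique}. We are not aware of an earlier use of such rotations for transversality.
\end{remark}

Apart from elementary analysis and probability, we use three textbook facts:
\begin{itemize}
\item $E^r$ is a separable Fr\'echet space (see \cite[Chapter 2]{Hirsch}).
\item Convergence in law implies \eqref{eq:limit} (the Portmanteau theorem, \cite[Theorem 2.1]{Billingsley}).
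\item The critical values of a smooth map between finite dimensional manifolds form a null set (Sard's theorem, \cite[Chapter 3]{Hirsch}).
\end{itemize}

\section{Preliminaries}

\subsection{Smooth maps as arrays}
Let $I=[0,1]^m$, with $|\cdot|$ the maximum norm. Choose countably many smooth embeddings $Q_\ell\colon I\to M$ such that the interiors in $M$ of their images cover $M$. Near $\partial M$ we use cubes with a face on the boundary. Let $A$ be the countable set of triples $a=(\ell,i,\alpha)$, where $1\le i\le k$ and $\alpha$ is a multi-index of order at most $r$. For $a=(\ell,i,\alpha)$ and $b=(\ell',i',\beta)$ put
\[
f_a(x)=\partial^\alpha(f^i\circ Q_\ell)(x),\qquad
K_{ab}(x,y)=\partial_x^\alpha\partial_y^\beta\big[K^{ii'}(Q_\ell(x),Q_{\ell'}(y))\big].
\]
The seminorms $\sup|f_a|$ and $\sup|K_{ab}|$ define the topologies of $E^r$ and $\C^{r,r}$. The space $\C^{r,r}$ is continuously included in $\C^r(M\times M,\R^{k\times k})$, and the two coincide when $r=\infty$.

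Let $G_j=I\cap2^{-j}\mathbb Z^m$, let $G=\bigcup_{j\ge0}G_j$, and let $\Sigma=A\times G$. We identify $f\in E^r$ with the countable array $(f_a(x))_{(a,x)\in\Sigma}$, so that $E^r\subset\R^\Sigma$. Fix summable weights $w_a>0$ and define, for arbitrary arrays $u,v\in\R^\Sigma$,
\[
\|u\|_a=\sup_{x\in G}|u_a(x)|\in[0,\infty],\qquad
\rho(u,v)=\sum_{a\in A}w_a\min\{1,\|u-v\|_a\}.
\]
Then $\rho$ is a metric on $\R^\Sigma$. On $E^r$ it induces the weak Whitney topology, and it is complete there. In particular $E^r$ is $\rho$-closed in $\R^\Sigma$.

\begin{lemma}\label{lem:borel}
The set $E^r$ belongs to the product $\sigma$-algebra of $\R^\Sigma$, and the trace of this $\sigma$-algebra on $E^r$ is the Borel $\sigma$-algebra.
\end{lemma}

\begin{proof}
Each function $\rho(\cdot,f)$ is product measurable, because $\Sigma$ is countable. If $\{f_n\}$ is dense in $E^r$, then $E^r=\{u:\inf_n\rho(u,f_n)=0\}$, which gives the first claim. For the second, every open subset of $E^r$ is a countable union of balls, and the coordinates are continuous.
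\end{proof}

\subsection{Gaussian fields as Gaussian arrays}
A centered Gaussian variable $g$ satisfies
\begin{equation}\label{eq:cos}
\E\cos g=\exp\big(-\tfrac12\E g^2\big).
\end{equation}
Let $\Gamma$ be the closed span in $L^2$ of a jointly Gaussian centered family. Its elements are again centered Gaussian, and we have the following property.
\begin{equation}\label{eq:as}
\text{If $g_n\in\Gamma$ and $g_n\to g$ almost surely, then $g\in\Gamma$ and $g_n\to g$ in $L^2$.}
\end{equation}
Indeed $\E\cos(g_n-g_{n'})\to1$ as $n,n'\to\infty$, so the sequence is Cauchy in $L^2$ by \eqref{eq:cos}.

\begin{lemma}\label{lem:cov}
Let $X$ be a $\C^r$ GRF with covariance $K$. Then $K\in\C^{r,r}$, the variables $X_a(x)$, $(a,x)\in A\times I$, are jointly Gaussian and centered, and
\[
\E\{X_a(x)X_b(y)\}=K_{ab}(x,y).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closed span of the variables $X^i(p)$. Apply \eqref{eq:as} to difference quotients, by induction on the order of differentiation. This shows that $X_a(x)\in\Gamma$ and that the pathwise derivatives are also derivatives in $L^2$. By \eqref{eq:as} again, they are continuous in $L^2$. It remains to differentiate the scalar product $K^{ii'}(p,q)=\langle X^i(p),X^{i'}(q)\rangle_{L^2}$.
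\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

\subsection{Injectivity and continuity}\label{sec:cont}
By Lemma \ref{lem:cov}, the kernel $K_X$ determines the law of the Gaussian array of $X$. By Lemma \ref{lem:borel} it then determines the law of $X$. So $\K^r$ is injective.

We prove that $\K^r$ is continuous even as a map into $\C^{r,r}$. Fix $a,b\in A$. For $z=(x,y)\in I^2$ set
\[
\lambda^\pm_z(f)=f_a(x)\pm f_b(y),\qquad c_\pm(\mu,z)=\int\cos\lambda_z^\pm\,d\mu .
\]
By \eqref{eq:cos} and Lemma \ref{lem:cov},
\[
(K_\mu)_{ab}(z)=\tfrac12\log\big(c_-(\mu,z)/c_+(\mu,z)\big).
\]
Since $I^2$ is compact, it suffices to show that $c_\pm$ is jointly continuous. Drop the sign and fix $(\mu,z)$. The function
\[
\omega_\delta(f)=\min\Big\{2,\sup_{|z'-z|\le\delta}|\lambda_{z'}(f)-\lambda_z(f)|\Big\}
\]
is bounded and continuous on $E^r$. For $|z'-z|\le\delta$ we have
\[
|c(\mu',z')-c(\mu,z)|\le\int\omega_\delta\,d\mu'+|c(\mu',z)-c(\mu,z)|.
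\]
As $\mu'\to\mu$, the right hand side tends to $\int\omega_\delta\,d\mu$. This integral tends to $0$ with $\delta$, by dominated convergence. \qed

\subsection{The triangular coupling}

\begin{prop}\label{prop:coupling}
Let $X_n$ be $\C^r$ GRFs whose covariances $K_n$ are bounded in $\C^{r+1,r+1}$. Then there are $\C^r$ GRFs $Y_n$ and $Y$ on one probability space such that $Y_n$ has the law of $X_n$ and, along a subsequence, $\E\rho(Y_n,Y)\to0$. In particular, a subsequence of $X_n$ converges in law to $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cov}, the square of $\|X_{n,a}(x)-X_{n,a}(y)\|_{L^2}$ is
\[
\big[(K_n)_{aa}(x,x)-(K_n)_{aa}(y,x)\big]+\big[(K_n)_{aa}(y,y)-(K_n)_{aa}(x,y)\big].
\]
The mean value theorem therefore gives constants $L_a$, independent of $n$, with
\begin{equation}\label{eq:holder}
\|X_{n,a}(x)\|_{L^2}\le L_a,\qquad\|X_{n,a}(x)-X_{n,a}(y)\|_{L^2}\le L_a|x-y|^{1/2}.
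\end{equation}

\emph{The coupling.} Enumerate $\Sigma=\{s_1,s_2,\dots\}$ and write $u(s_i)$ for the entries of an array $u$. Apply the Gram--Schmidt process to $X_n(s_1),X_n(s_2),\dots$ in $L^2$, recording the zero vector whenever an entry depends linearly on the previous ones. Let $t^n_{ij}$ be the scalar product of $X_n(s_i)$ with the $j$-th resulting vector. Then
\[
t^n_{ij}=0\ \text{ for }j>i,\qquad\E\{X_n(s_i)X_n(s_{i'})\}=\sum_jt^n_{ij}t^n_{i'j}.
\]
Since $|t^n_{ij}|\le\|X_n(s_i)\|_{L^2}$ is bounded in $n$, along a diagonal subsequence we have $t^n_{ij}\to t_{ij}$ for all $i,j$. From now on limits are taken along this subsequence. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian variables, and define random arrays by the finite sums
\[
Y_n(s_i)=\sum_{j\le i}t^n_{ij}\,\xi_j,\qquad Y(s_i)=\sum_{j\le i}t_{ij}\,\xi_j .
\]
The Gaussian arrays $Y_n$ and $X_n$ have the same covariance, hence the same law. By Lemma \ref{lem:borel}, $Y_n$ lies in $E^r$ almost surely and is a copy of the field $X_n$. Each entry of $Y_n$ converges in $L^2$ to the corresponding entry of $Y$. Consequently $Y$ also satisfies \eqref{eq:holder} for $x,y\in G$.

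\emph{The convergence.} Fix $a\in A$ and put $Z_n=Y_{n,a}-Y_a$, a centered Gaussian function on $G$. Let $\pi_j\colon G_j\to G_{j-1}$ round each coordinate down, so that $|x-\pi_jx|\le2^{-j}$. Every point of $G$ is joined to $G_0$ by finitely many such roundings. Hence
\begin{equation}\label{eq:telescope}
\E\|Y_n-Y\|_a\le\E\max_{x\in G_0}|Z_n(x)|+\sum_{j\ge1}\E\max_{x\in G_j}|Z_n(x)-Z_n(\pi_jx)|.
\end{equation}
Each term on the right involves finitely many entries, so it tends to $0$ as $n\to\infty$. To dominate the series, let $q=4m+4$ and bound each maximum by the $\ell^q$ norm. There are at most $2^{(j+1)m}$ increments at level $j$. By \eqref{eq:holder}, each is Gaussian with standard deviation at most $2L_a2^{-j/2}$. By Jensen's inequality, the $j$-th term is at most
\[
2^{(j+1)m/q}\cdot\|\xi_1\|_{L^q}\cdot2L_a2^{-j/2}\le4L_a\|\xi_1\|_{L^q}\,2^{-j/4}.
\]
This bound is summable and does not depend on $n$. So $\E\|Y_n-Y\|_a\to0$ for every $a$, and therefore $\E\rho(Y_n,Y)\to0$.

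\emph{The limit.} The distance from $Y$ to the closed set $E^r$ is at most $\rho(Y_n,Y)$ for every $n$, so $Y\in E^r$ almost surely. Each value $Y^i(p)$ is an almost sure limit of entries of the array. By \eqref{eq:as} it lies in the closed span of the $\xi_j$. Thus $Y$ is a $\C^r$ GRF. Finally, $Y_n\to Y$ in probability, hence in law.
\end{proof}

\subsection{Proof that $\K^\infty$ is a closed embedding}
We know that $\K^\infty$ is a continuous injection, so it remains to see that it is a closed map. Let $\mathscr C\subset\G(E^\infty)$ be closed and let $K$ be in the closure of $\K^\infty(\mathscr C)$. The target is metrizable, so $K=\lim K_{\mu_n}$ with $\mu_n\in\mathscr C$. A convergent sequence is bounded. By Proposition \ref{prop:coupling} with $r=\infty$, a subsequence of $\mu_n$ converges to some $\mu\in\G(E^\infty)$. Then $\mu\in\mathscr C$, and $K_\mu=K$ by continuity. This completes the proof of Theorem \ref{thm:1}. \qed

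\subsection{Proof of Theorem \ref{thm:2}}
By Proposition \ref{prop:coupling}, every subsequence of $X_n$ has a further subsequence converging in law to a $\C^r$ GRF. The covariance of the limit is $K$, because $\K^r$ is continuous. All these limits have the same law, because $\K^r$ is injective. So the whole sequence converges in law, and \eqref{eq:limit} follows from the Portmanteau theorem. \qed

\section{Proof of Theorems \ref{thm:3} and \ref{thm:4}}

\subsection{Independent copies}\label{sec:copies}
Let $X_0=X,X_1,X_2,\dots$ be independent copies of $X$, and let $F=\spt(X)$. The space $E^r$ has a countable base. Each basic open set that misses $F$ has probability zero, and each one that meets $F$ almost surely contains some $X_i$ with $i\ge1$. Hence
\begin{equation}\label{eq:dense}
\text{almost surely, all the $X_i$ lie in $F$ and $\{X_i\}_{i\ge1}$ is dense in $F$.}
\end{equation}
Let $\X_n=(X_0,\dots,X_n)$. For $O\in O(n+1)$, the fields $O\X_n$ and $\X_n$ are GRFs with values in $\R^{k(n+1)}$, and they have the same covariance. By Section \ref{sec:cont},
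\begin{equation}\label{eq:rot}
\text{$O\X_n$ and $\X_n$ have the same law.}
\end{equation}
In particular $sF+tF\subset F$ whenever $s^2+t^2=1$. Taking the same element twice gives $cF\subset F$ for $|c|\le\sqrt2$, and by iteration for all real $c$. It follows that $F$ is a linear subspace.

\subsection{Bad parameters}
Let $g\colon P\times S^n\to N$ be smooth. Call $u\in S^n$ \emph{bad for $g$} if there is a point $p\in P$ such that
\begin{equation}\label{eq:bad}
\begin{gathered}
g(p,u)\in W,\qquad g\text{ is transverse to $W$ at }(p,u),\\
g(\cdot,u)\text{ is not transverse to $W$ at }p.
\end{gathered}
\end{equation}
The next lemma is the classical argument for parametric transversality \cite[Chapter 3]{Hirsch}, stated without a global hypothesis on $g$.

\begin{lemma}\label{lem:sard}
The parameters that are bad for $g$ form a null subset of $S^n$.
\end{lemma}

\begin{proof}
By second countability, we may work near one pair $(p,u)$ satisfying \eqref{eq:bad}. Near $g(p,u)$ choose a submersion $\psi$ to $\R^{\operatorname{codim}W}$ that vanishes on $W$. Then $H=\psi\circ g$ is a submersion near $(p,u)$; if $p\in\partial P$, we first extend $H$ smoothly across the boundary. Thus $H^{-1}(0)$ is a manifold with tangent spaces $\ker DH$. At a point of this manifold, the projection $H^{-1}(0)\to S^n$ is a submersion exactly when the partial differential of $H$ along $P$ is onto. So all nearby pairs satisfying \eqref{eq:bad} are critical points of this projection, and Sard's theorem applies.
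\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}
For $n\ge1$ and $\f=(f_0,\dots,f_n)\in F^{n+1}$, consider the smooth map
\[
g_\f\colon P\times S^n\to N,\qquad g_\f(p,u)=\Phi(p,u_0f_0+\dots+u_nf_n),
\]
and let $B_n=\{(u,\f):u\text{ is bad for }g_\f\}$.

The set $B_n$ is Borel. To see this, write $P=\bigcup P_i$ and $W=\bigcup W_j$ as countable unions of compact sets. On the closed set of triples $(p,u,\f)$ with $p\in P_i$ and $g_\f(p,u)\in W_j$, the two rank conditions in \eqref{eq:bad} are respectively open and closed, since $D\Phi$ is continuous. They therefore define an $F_\sigma$ set, whose projection along the compact factor $P_i$ is again $F_\sigma$. In the same way, $\{f\in F:\Phi(\cdot,f)\pitchfork W\}$ is Borel.

For $O\in O(n+1)$ we have $g_{O\f}(p,Ou)=g_\f(p,u)$, so $B_n$ is invariant under $(u,\f)\mapsto(Ou,O\f)$. By \eqref{eq:rot}, the probability $\PP\{(u,\X_n)\in B_n\}$ does not depend on $u$. Let $e_0=(1,0,\dots,0)$ and let $\sigma$ be the uniform probability on $S^n$. Fubini's theorem and Lemma \ref{lem:sard} give
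\[
\PP\{(e_0,\X_n)\in B_n\}=\int_{S^n}\PP\{(u,\X_n)\in B_n\}\,d\sigma(u)=\E\,\sigma\{u:(u,\X_n)\in B_n\}=0 .
\]

Now fix an outcome for which \eqref{eq:dense} holds and $(e_0,\X_n)\notin B_n$ for all $n$. Almost every outcome has these properties. Let $p$ be any point with $\theta=\Phi(p,X_0)\in W$. The subspaces
\[
V_n=D_{(p,X_0)}\Phi\big(T_pP\times\spn\{X_1,\dots,X_n\}\big)+T_\theta W\subset T_\theta N
\]
increase with $n$, so they stabilize. By \eqref{eq:dense} and the continuity of $D\Phi$, the final one contains the whole image of $D_{(p,X_0)}\Phi$. Since $\Phi\pitchfork W$, we get $V_n=T_\theta N$ for some $n$. This says precisely that $g_{\X_n}$ is transverse to $W$ at $(p,e_0)$. As $e_0$ is not bad for $g_{\X_n}$, the map $g_{\X_n}(\cdot,e_0)=\Phi(\cdot,X)$ is transverse to $W$ at $p$. \qed

\subsection{Proof of Theorem \ref{thm:3}}
Let $F=\spt(X)\subset E^\infty$ and define $\Phi\colon M\times F\to J^r(M,\R^k)$ by $\Phi(p,f)=j^r_pf$. This map is smooth in the above sense. For each $p$, the linear subspace $j^r_p(F)$ contains $j_p^rX$ almost surely, so by hypothesis it is the whole fiber $J^r_p(M,\R^k)$. Hence $D\Phi$ maps $\{0\}\times F$ onto the tangent space of the fiber. It maps $T_pM\times\{0\}$ onto a complement, because $j^rf$ is a section. So $\Phi$ is transverse to every submanifold, and Theorem \ref{thm:4} applies. \qed

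\end{document}
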